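\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremRWRE}{Theorem RWRE}
\newtheorem*{theoremFM}{Theorem FM}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title[The frog model in a random environment]{Ballisticity of the frog model in a one-dimensional random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

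\begin{abstract}
We study the frog model on $\Z$ in which all particles move in the same i.i.d.\ random environment. Suppose that a single particle is transient to the right with Kesten--Kozlov--Spitzer exponent $\kappa$ and that the number of particles per site has finite mean. We show that the front has positive speed if and only if $\kappa>(\sqrt5-1)/2$. Otherwise its position at time $t$ is $t^{\kappa+\kappa^2}$ up to logarithmic factors. We also find the threshold for particle numbers with power tails, and the logarithmic tail at which the front starts to move with positive speed against the drift.
\end{abstract}

\maketitle

\section{Introduction}

Let $\omega=(p_x)_{x\in\Z}$ be i.i.d.\ with values in $(0,1)$, and set $\rho_x:=(1-p_x)/p_x$. For fixed $\omega$ we write $P_{x,\omega}$ for the law of the Markov chain $(S_t)_{t\geq0}$ with $S_0=x$ and
\[
P_{x,\omega}[S_{t+1}=z+1\mid S_t=z]=p_z=1-P_{x,\omega}[S_{t+1}=z-1\mid S_t=z].
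\]
This is the \emph{random walk in a random environment} (RWRE).

Let $(\eta_x)_{x\in\Z}$ be i.i.d., $\N_0$-valued, not identically zero and independent of $\omega$. Place $\eta_x$ sleeping particles, called \emph{frogs}, at each site $x$. At time $0$ the frogs at the origin wake up. Frogs that are awake perform RWREs in the common environment $\omega$, independently given $\omega$, and they wake all frogs at the sites that they visit. The rightmost site visited up to time $t$ is called the \emph{front} and is denoted by $R_t$. We write $\PP$ and $\EE$ for probability and expectation over environment, frog numbers and walks together.

The motion of one frog is described by the results of \cite{Solomon} and \cite{KKS}.

\begin{theoremRWRE}[Solomon 1975; Kesten, Kozlov, Spitzer 1975]
Suppose that $\chi:=\EE[\log\rho_0]$ is well defined.
\begin{itemize}
\item[(i)] The RWRE a.s.\ tends to $+\infty$ if $\chi<0$, tends to $-\infty$ if $\chi>0$, and visits every site infinitely often if $\chi=0$.
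\item[(ii)] Let $\chi<0$. Then $S_t/t$ converges a.s.\ to a constant, which is positive if and only if $\EE[\rho_0]<1$.
\item[(iii)] Let $\chi<0$, let $\log\rho_0$ be non-arithmetic, and let $\kappa\in(0,1)$ satisfy $\EE[\rho_0^\kappa]=1$ and $\EE[\rho_0^\kappa(\log\rho_0)_+]<\infty$. Then $S_t/t^\kappa$ converges in law under $\PP$ to a positive, non-degenerate random variable.
\end{itemize}
\end{theoremRWRE}

The frog model first appeared in \cite{TW}. For simple random walks its growth is governed by the shape theorem of \cite{AMP,AMPR}, which on $\Z$ takes the following form.

\begin{theoremFM}[Alves, Machado, Popov, Ravishankar 2001]
If $p_x=1/2$ for all $x$, then $R_t/t$ converges to a positive constant a.s.\ on $\{\eta_0\geq1\}$.
\end{theoremFM}

Thus diffusive particles always produce a front with positive speed. It is natural to ask whether this is still true of particles that are slowed down by the traps of a random environment. Comparison with a single frog shows linear growth when $\EE[\rho_0]<1$. To our knowledge the question has remained open for all environments in which the RWRE is transient with zero speed. We answer it under the following conditions.

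\begin{assumption}\label{A}\leavevmode
\begin{itemize}
\item[A.1] $\PP[\rho_0=1]<1$, and there is $\kappa\in(0,\infty)$ with $\EE[\rho_0^\kappa]=1$ and $\EE[\rho_0^\kappa(\log\rho_0)_+]<\infty$.
\item[A.2] Either $\EE[\eta_0]<\infty$, in which case we set $\gamma:=1$, or there is $\gamma\in(0,1)$ such that $n^\gamma\,\PP[\eta_0\geq n]$, $n\in\N$, is bounded away from $0$ and $\infty$.
\end{itemize}
\end{assumption}

By Jensen's inequality, A.1 implies $\chi<0$ and $\EE[\rho_0^k]<1$ for $0<k<\kappa$. A single frog has positive speed exactly when $\kappa>1$. Our main result shows that the front has a different threshold and a different exponent.

\begin{theorem}\label{thm:main}
Let Assumption \ref{A} hold and set
\[
\nu:=\kappa+\frac{\kappa^2}{\gamma}.
\]
The following statements hold $\PP$-a.s.\ on $\{\eta_0\geq1\}$.
\begin{itemize}
\item[(i)] If $\nu>1$, then $R_t/t$ converges to a constant $v>0$.
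\item[(ii)] If $\nu\leq1$, then $R_t/t\to0$. Moreover, there is a constant $C$ such that for all large $t$
\[
t^\nu(\log t)^{-C}\leq R_t\leq t^\nu(\log t)^{C}.
\]
\end{itemize}
In particular, if $\EE[\eta_0]<\infty$, the front has positive speed if and only if $\kappa>(\sqrt5-1)/2$.
\end{theorem}

The second theorem concerns environments which are recurrent or which push the frogs away from the front.

\begin{assumption}\label{B}
$\EE[\rho_0^k]<\infty$ for some $k>0$, and $\chi=\EE[\log\rho_0]\geq0$.
\end{assumption}

\begin{theorem}\label{thm:log}
Let Assumption \ref{B} hold. The following statements hold $\PP$-a.s.\ on $\{\eta_0\geq1\}$.
\begin{itemize}
\item[(i)] If $\liminf_{s\to\infty}s\,\PP[\log\eta_0>s]>\chi$, then $R_t/t$ converges to a constant $v>0$.
\item[(ii)] If $\limsup_{s\to\infty}s\,\PP[\log\eta_0>s]<\chi$, then $\liminf_{t\to\infty}R_t/t=0$.
\end{itemize}
\end{theorem}

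Earlier work on the front deals with homogeneous transition probabilities. Its fluctuations and large deviations are studied in \cite{CQR,BR,CKN}, its speed under a constant drift in \cite{HW}, and the effect of heavy-tailed frog numbers in continuous time in \cite{BK}. For a constant drift, Gantert and Schmidt \cite{GS} show that the model is recurrent if and only if $\EE[(\log\eta_0)_+]=\infty$. Frogs in a common random environment are considered by Kosygina and Zerner \cite{KZ}, who prove a zero-one law for recurrence. In \cite{Popov} the term random environment refers to the initial configuration. Gracar and Stauffer \cite{GrS} prove positive speed for a related infection process among uniformly elliptic conductances, where single particles are diffusive.

The exponent $\nu$ has the following heuristic explanation for $\kappa<1$. The deepest trap in $[0,n]$ holds one frog for a time of order $n^{1/\kappa}$. While the front waits there for a time $t$, the frogs from about $t^\kappa$ sites behind it fall into the trap. There are about $t^{\kappa/\gamma}$ of them, and each escapes within time $t$ with probability about $t\,n^{-1/\kappa}$. Hence the waiting time solves $t^{1+\kappa/\gamma}=n^{1/\kappa}$, that is, $t=n^{1/\nu}$.

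The proofs use several known tools. The recursion for the generating functions of hitting times is a linear form of the continued fraction in \cite{GdH,CGZ}. Traps are located by the exponential change of measure behind the estimates of Cram\'er and Iglehart \cite{Feller,Iglehart}; see \cite{ESZ} for the use of these estimates in RWRE. The comparison of a logarithmic tail with $\chi$ in Theorem \ref{thm:log}, and the product estimate through which it enters, appear in the recurrence criteria of Kellerer \cite{Kellerer} for random difference equations and of Bauernschubert \cite{Bauernschubert} for branching processes with immigration and for RWRE with cookies. For part (ii) of that theorem we also use the renewal structure of the set left uncovered by random intervals, cf.\ \cite{FFS}.

The paper is organized as follows. Section \ref{sec:rec} contains the estimates for a single walk. In Section \ref{sec:upper} we bound the time for which the front can be delayed at a site. Section \ref{sec:traps} shows that deep traps do cause long delays, and Section \ref{sec:against} produces long delays when the drift points to the left. In Section \ref{sec:proofs} we prove both theorems and discuss an example.

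Throughout, $c$ and $C$ are positive finite constants whose values may change from line to line. They depend only on the laws of $p_0$ and $\eta_0$ and on parameters that have been fixed.

\section{A random recursion for the hitting times of a single walk}\label{sec:rec}

Let $H_y:=\inf\{t\geq0:S_t=y\}$. For $\lambda\in(0,1)$ and $x\leq y$ define
\[
u(x,y)=u_\lambda(x,y):=E_{x,\omega}\big[(1+\lambda)^{-H_y}\big]\in(0,1].
\]
This quantity depends only on $(p_z)_{z<y}$. By the strong Markov property $u(x,z)=u(x,y)u(y,z)$ for $x\leq y\leq z$, so $u(x,y)$ is nondecreasing in $x$. For all $s\geq0$,
\begin{equation}\label{eq:uP}
u(x,y)-(1+\lambda)^{-s}\leq P_{x,\omega}[H_y\leq s]\leq e^{\lambda s}u(x,y).
\end{equation}

Let $h$ be a positive multiple of $u(\cdot,y)$ and put $d(x):=h(x+1)-h(x)\geq0$ for $x<y$. Conditioning on the first step gives $(1+\lambda)h(x)=p_xh(x+1)+(1-p_x)h(x-1)$, that is,
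\begin{equation}\label{eq:rec}
d(x)=\rho_x\,d(x-1)+\lambda(1+\rho_x)h(x),\qquad x<y.
\end{equation}

\begin{lemma}\label{lem:barrier}
If $b<y$ and $\rho_{b+1}\cdots\rho_{y-1}\geq Z>0$, then $u(b,y)\leq(\lambda Z)^{-1}$.
\end{lemma}

\begin{proof}
Take $h=u(\cdot,y)$. By \eqref{eq:rec},
$1\geq d(y-1)\geq\rho_{y-1}\cdots\rho_{b+1}\,d(b)\geq Z\lambda h(b)$.
\end{proof}

Lower bounds on $u$ come from fractional moments. Fix $m\in\N$ and take $h(x):=u(x,0)/u(-m,0)$. For $k\in(0,1]$ with $r_k:=\EE[\rho_0^k]<\infty$ set
\[
a_x:=\EE[d(x-1)^k],\qquad b_x:=\EE[h(x)^k],\qquad \varepsilon:=\lambda^k(1+r_k).
\]

\begin{lemma}\label{lem:moments}
We have $a_{-m}\leq b_{-m}=1$ and, for $-m\leq x\leq-1$,
\begin{equation}\label{eq:ab}
a_{x+1}\leq r_ka_x+\varepsilon b_x,\qquad b_x\leq b_{x+1}\leq b_x+a_{x+1}.
\end{equation}
If $r_k<1$, then $a_{-m}\leq\varepsilon/(1-r_k)$.
\end{lemma}

\begin{proof}
Let $f_x:=1-u(x,x+1)\in[0,1]$. Then $d(-m-1)=f_{-m-1}$, and $h(x)=1/u(-m,x)$ for $-m\leq x\leq0$. Hence for these $x$ the pair $(h(x),d(x-1))$ is independent of $\rho_x$. Since $s\mapsto s^k$ is subadditive, \eqref{eq:ab} follows from \eqref{eq:rec} and from $h(x+1)=h(x)+d(x)$.

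Applying \eqref{eq:rec} to $u(\cdot,x+1)$ gives $f_x\leq\rho_xf_{x-1}+\lambda(1+\rho_x)$. The sequence $(f_x)$ is stationary and $f_{x-1}$ is independent of $\rho_x$. Therefore $\EE[f_0^k]\leq r_k\EE[f_0^k]+\varepsilon$, which is the last claim.
\end{proof}

The next lemma gives the cost of having an obstacle close to $0$ and, at the same time, a small transmission over a much longer distance. It does not require the obstacles to be located or counted.

\begin{lemma}\label{lem:twoscale}
Let Assumption \ref{A} hold and set $\alpha:=\min\{\kappa,1\}$. For all sufficiently small $\lambda$, all integers $1\leq j\leq m\leq\lambda^{-\alpha}/\log(1/\lambda)$ and all $q\geq\lambda^{1/\gamma}$,
\[
\PP\big[u(-j,0)\leq\tfrac12,\ u(-m,0)\leq q\big]\leq Cj(\lambda q)^\alpha\log(1/\lambda).
\]
\end{lemma}

\begin{proof}
Choose $k:=\alpha-1/\log(1/\lambda)$. Since $r_{\alpha/2}<1$ and $r_\alpha\leq1$, convexity of $k\mapsto r_k$ gives $1-r_k\geq c/\log(1/\lambda)$ for small $\lambda$. Furthermore $\lambda^k=e\lambda^\alpha$. Hence
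\[
\delta:=\frac{\varepsilon}{1-r_k}\leq C\lambda^\alpha\log(1/\lambda),\qquad \delta m\leq C.
\]
By Lemma \ref{lem:moments}, $a_{-m}\leq\delta b_{-m}$. If $a_x\leq\delta b_x$, then \eqref{eq:ab} yields
\[
a_{x+1}\leq(r_k\delta+\varepsilon)b_x=\delta b_x\leq\delta b_{x+1},\qquad b_{x+1}\leq(1+\delta)b_x.
\]
By induction, $a_x\leq\delta e^{\delta m}\leq C\delta$ for $-m\leq x\leq0$.

On the event in the statement we have $h(-j)\leq h(0)/2$ and $h(0)\geq1/q$. Thus $\sum_{x=-j}^{-1}d(x)\geq1/(2q)$. By Markov's inequality for the $k$-th moment, this has probability at most $Cj\delta q^k$. Finally, $q\geq\lambda^{1/\gamma}$ implies $q^k\leq e^{1/\gamma}q^\alpha$.
\end{proof}

\begin{lemma}\label{lem:lyap}
Let Assumption \ref{B} hold and let $a>\chi$. There is $\lambda\in(0,1)$ such that $\PP[u(-m,0)\leq e^{-am}]\leq Ce^{-cm}$ for all $m\in\N$.
\end{lemma}

\begin{proof}
As $k\downarrow0$ we have $k^{-1}\log r_k\to\chi$. Hence there are $k\in(0,1]$ and $r$ with $\max\{1,r_k\}<r<e^{ka}$. By \eqref{eq:ab}, componentwise,
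\[
\begin{pmatrix}a_{x+1}\\ b_{x+1}\end{pmatrix}\leq
\begin{pmatrix}r_k&\varepsilon\\ r_k&1+\varepsilon\end{pmatrix}
\begin{pmatrix}a_{x}\\ b_{x}\end{pmatrix}.
\]
As $\lambda\to0$ the eigenvalues of this matrix tend to $r_k$ and $1$. Fix $\lambda$ so small that its spectral radius is below $r$. Then $\EE[u(-m,0)^{-k}]=b_0\leq Cr^m$, and Markov's inequality completes the proof.
\end{proof}

\section{Upper bounds for the delay at a site}\label{sec:upper}

We construct the model from an i.i.d.\ field $\xi_x=(p_x,\eta_x,(U^{x,i}_t)_{i,t\in\N})$, $x\in\Z$, where the $U^{x,i}_t$ are independent and uniform on $[0,1]$. The $i$-th frog born at $x$ makes its $t$-th step to the right if and only if $U_t^{x,i}\leq p_z$, where $z$ is its current position. In this way every frog has a trajectory, whether or not it is ever woken. The spatial shift of the field is measure preserving and ergodic.

Let $\tau(x,y)$ be the smallest number of steps after which the trajectory of some frog born at $x$ is at $y$. We set $\tau(x,y)=\infty$ if there is no such frog. Define
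\[
T(x,y):=\inf\Big\{\sum_{i=1}^r\tau(x_{i-1},x_i):\ r\geq0,\ x_0=x,\ x_r=y\Big\},\qquad T_y:=T(0,y).
\]
As in \cite{AMP}, $T$ satisfies the triangle inequality, and on $\{\eta_0\geq1\}$ the site $y$ is first visited at time $T_y$. The visited set is always an interval. Therefore $(T_n)_{n\geq0}$ is nondecreasing, $T_n\geq n$ and $R_t=\max\{n\geq0:T_n\leq t\}$. Looking at the first frog to arrive at $y$, we also see that
\begin{equation}\label{eq:parent}
\text{if $y\geq1$ and $T_y<\infty$, then $T_y=T_x+\tau(x,y)$ for some $x<y$.}
\end{equation}

Put $\alpha:=\min\{\kappa,1\}$ under Assumption \ref{A} and $\alpha:=1$ under Assumption \ref{B}. The \emph{delay} at $y$ is
\[
D_y:=\min_{x<y}\max\big\{\tau(x,y),(y-x)^{1/\alpha}\big\}.
\]
Thus $D_y\leq t$ means that some frog born in $[y-t^\alpha,y)$ reaches $y$ within $t$ steps. The sequence $(D_y)_{y\in\Z}$ is stationary and ergodic. This section proves the following tail bounds and shows how they control the passage times.

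\begin{proposition}\label{prop:delay}\leavevmode
\begin{itemize}
\item[(i)] Under Assumption \ref{A}, $\PP[D_0>t]\leq t^{-\alpha-\alpha^2/\gamma}(\log t)^C$ for all large $t$.
\item[(ii)] Under the assumptions of Theorem \ref{thm:log} (i), $\EE[D_0]<\infty$.
\end{itemize}
\end{proposition}

\begin{lemma}\label{lem:lln}
Assume that $\EE[D_0^\alpha]<\infty$ and that a.s.\ on $\{\eta_0\geq1\}$ all $T_n$, $n\in\N$, are finite. Then a.s.\ on $\{\eta_0\geq1\}$ there is $n_0$ such that
\begin{equation}\label{eq:increment}
T_y\leq T_{y-1}+D_y\qquad\text{for all }y>n_0.
\end{equation}
If in addition $\EE[D_0]<\infty$, then $T_n/n$ converges a.s.\ on $\{\eta_0\geq1\}$ to a constant $\mu\in[1,\infty)$.
\end{lemma}

\begin{proof}
By the Borel--Cantelli lemma, $D_y^\alpha\leq y$ for all large $y$. For such $y$ a minimizer $x$ in the definition of $D_y$ lies in $[0,y-1]$. Hence $T_y\leq T_x+\tau(x,y)\leq T_{y-1}+D_y$.

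Since $T_1$ need not be integrable, we apply the subadditive ergodic theorem to a modification of $T$. Let
\[
w(y-1,y):=\min\{T(y-1,y),D_y\},\qquad w(x,y):=T(x,y)\quad\text{for }x\leq y-2.
\]
For $m<n$ let $\widetilde T(m,n)$ be the minimum of $\sum_iw(z_{i-1},z_i)$ over all sequences $m=z_0<\dots<z_r=n$. This array is nonnegative, subadditive and shift covariant, and $\widetilde T(0,1)\leq D_1$ is integrable. By Kingman's theorem \cite{Kingman} and ergodicity, $\widetilde T(0,n)/n$ converges a.s.\ to a finite constant $\mu$.

By the triangle inequality and \eqref{eq:increment}, we have $T_y-T_x\leq w(x,y)$ for $0\leq x<y$, except possibly when $x+1=y\leq n_0$. Summing along an optimal sequence gives the second inequality in
\[
\widetilde T(0,n)\leq T_n\leq\widetilde T(0,n)+T_{n_0},
\]
and the first one is clear. Thus $T_n/n\to\mu$, and $\mu\geq1$ because $T_n\geq n$.
\end{proof}

For $q\in[0,1]$, the quantity $1-(1-q)^{\eta_0}$ lies between $(1-e^{-1})\min\{1,q\eta_0\}$ and $\min\{1,q\eta_0\}$. Hence A.2 implies
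\begin{equation}\label{eq:eta}
cq^\gamma\leq\EE\big[1-(1-q)^{\eta_0}\big]\leq Cq^\gamma,\qquad q\in[0,1].
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:delay}]
(i) Let $t$ be large and put
\[
\Lambda:=(\log t)^2,\quad \lambda:=\frac{\Lambda}{t},\quad j:=\lceil\Lambda\rceil,\quad
m:=\Big\lfloor\frac{\lambda^{-\alpha}}{\log(1/\lambda)}\Big\rfloor,\quad q:=\Big(\frac{\Lambda}{m}\Big)^{1/\gamma}.
\]
Then $j\leq m\leq t^\alpha$ and $q\geq\lambda^{1/\gamma}$. Moreover $(1+\lambda)^{-t}\leq e^{-\Lambda/2}\leq q/2\leq1/4$.

Suppose that $u(-j,0)>1/2$. By \eqref{eq:uP}, each frog born in $[-j,-1]$ reaches $0$ within $t$ steps with probability at least $1/4$ given $\omega$. Since different sites are independent given $\omega$, \eqref{eq:eta} yields $\PP[D_0>t\mid\omega]\leq e^{-c\Lambda}$.

Suppose instead that $u(-m,0)>q$. Then each frog born in $[-m,-1]$ arrives in time with probability at least $q/2$, so that $\PP[D_0>t\mid\omega]\leq\exp(-cmq^\gamma)=e^{-c\Lambda}$.

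The remaining environments are covered by Lemma \ref{lem:twoscale}. Altogether
\[
\PP[D_0>t]\leq e^{-c\Lambda}+Cj(\lambda q)^\alpha\log(1/\lambda),
\]
and $\lambda q\leq t^{-1-\alpha/\gamma}(\log t)^C$. This proves (i).

(ii) Choose $a$, $b$ and $\beta>1$ with
\[
\chi<a<b<\beta b<\liminf_{s\to\infty}s\,\PP[\log\eta_0>s].
\]
Take $\lambda$ from Lemma \ref{lem:lyap}, and $L\in\N$ with $(1+\lambda)^{-L}\leq e^{-a}/2$. If $u(-m,0)>e^{-am}$, then $P_{-m,\omega}[H_0\leq Lm]\geq e^{-am}/2$ by \eqref{eq:uP}. For such $\omega$ and all $m$ above a deterministic bound,
\[
\PP[\tau(-m,0)\leq Lm\mid\omega]\geq\PP[\log\eta_0>bm]\Big(1-\exp\big(-\tfrac12e^{(b-a)m}\big)\Big)\geq\frac{\beta}{m}.
\]
Consequently, for large $n$,
\[
\PP[D_0>Ln]\leq\sum_{m\geq(\log n)^2}Ce^{-cm}+\prod_{(\log n)^2\leq m\leq n}\Big(1-\frac{\beta}{m}\Big)\leq Cn^{-\beta}(\log n)^{2\beta}.
\]
The right-hand side is summable.
\end{proof}

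\section{Deep traps in a right-transient environment}\label{sec:traps}

In this section Assumption \ref{A} holds and $\nu\leq1$, so that $\kappa<1$. For $K\geq0$ and $y\in\Z$ let
\[
\sigma^K_y:=\inf_{x<y}\big(\tau(x,y)-K(y-x)\big).
\]
The term $K(y-x)$ allows for the head start of frogs that were woken early. It is needed only for $\nu=1$. By \eqref{eq:parent}, in any environment,
\begin{equation}\label{eq:Tsigma}
T_n\geq\sigma^0_y\qquad\text{for }1\leq y\leq n.
\end{equation}

\begin{proposition}\label{prop:traps}\leavevmode
\begin{itemize}
\item[(i)] For all large $t$, all $A\in[1,t^{1-\kappa}]$ and all $n\in\N$,
\[
\PP[T_n<t]\leq C\big(A^\kappa t^\nu/n+A^{-\gamma/2}\big).
\]
\item[(ii)] If $\nu=1$, then $\limsup_{j\to\infty}\sigma^K_{-j}/j=\infty$ a.s.\ for every $K\geq0$.
\end{itemize}
\end{proposition}

We search for a trap from right to left. The field behind the first trap found is then still unexplored.

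\begin{definition}\label{def:trial}
Let $Z>1$ and $y\in\Z$. The \emph{trial} at $y$ with level $Z$ has length
\[
N:=\min\{j\geq1:\ \rho_{y-1}\cdots\rho_{y-j}\notin[1,Z)\}.
\]
It is \emph{successful} if
\begin{itemize}
\item[(a)] $\rho_{y-1}\cdots\rho_{y-N}\geq Z$,
\item[(b)] $N+\eta_{y-1}+\dots+\eta_{y-N}\leq\exp\sqrt{\log Z}$, and
\item[(c)] every frog born in $[y-N,y-1]$ hits $y-N-1$ before $y$.
\end{itemize}
The probability of success is denoted by $\pi(Z)$.
\end{definition}

Write $\Pi_j:=\rho_{-1}\cdots\rho_{-j}$, with $\Pi_0:=1$. Since $\PP[N>j]\leq\PP[\Pi_j\geq1]\leq r_{\kappa/2}^{\,j}$, there is a constant $\ell\geq1$ with $\EE[N]\leq\ell$ for all $Z$.

\begin{lemma}\label{lem:pi}
For all large $Z$ we have $cZ^{-\kappa}\leq\pi(Z)\leq Z^{-\kappa}$.
\end{lemma}

\begin{proof}
Consider the trial at $0$. By the gambler's ruin formula, a walk started at $-j\in[-N,-1]$ hits $-N-1$ before $0$ with probability
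\[
\theta_j=\frac{\sum_{i=0}^{j-1}\Pi_i^{-1}}{\sum_{i=0}^{N}\Pi_i^{-1}}\geq\Big(1+\sum_{i\geq j}\Pi_i^{-1}\Big)^{-1}.
\]
Let $Q$ be the measure under which the $\rho_{-j}$, $j\geq1$, are i.i.d.\ with law $s^\kappa\,\PP[\rho_0\in ds]$, while the frog numbers keep their law and remain independent of the environment. As $N$ is a stopping time which is finite under both measures,
\begin{equation}\label{eq:tilt}
\pi(Z)=E_Q\Big[\Pi_N^{-\kappa}\prod_{j=1}^N\theta_j^{\eta_{-j}};\ \text{(a) and (b) hold}\Big].
\end{equation}
This gives the upper bound.

Under $Q$ the random walk $\log\Pi_j$ has drift $\EE[\rho_0^\kappa\log\rho_0]\in(0,\infty)$. Hence $Q[\inf_j\Pi_j\geq1]>0$, and $\sum_{i\geq j}\Pi_i^{-1}$ decays exponentially in $j$, $Q$-a.s. Since $\EE[\eta_0^{\gamma/2}]<\infty$, we also have $\eta_{-j}\leq j^{2/\gamma}$ for all large $j$. Therefore
\[
\Theta:=\prod_{j\geq1}\Big(1+\sum_{i\geq j}\Pi_i^{-1}\Big)^{-\eta_{-j}}>0\qquad Q\text{-a.s.}
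\]
Fix $\delta>0$ such that the event $F:=\{\inf_j\Pi_j\geq1,\ \Theta\geq\delta\}$ satisfies $Q[F]\geq3\delta$.

On $F$ the length $N$ equals $N':=\min\{j:\Pi_j\geq Z\}$. The overshoots of a random walk with finite positive drift form a tight family, by the renewal theorem for its ladder heights; see \cite[Chapters XI, XII]{Feller}. Thus $Q[\Pi_{N'}>CZ]\leq\delta$ for all $Z$, if $C$ is large enough. Furthermore $N'=O(\log Z)$ a.s., so $N'+\sum_{j\leq N'}\eta_{-j}$ is a.s.\ eventually bounded by a power of $\log Z$. For large $Z$, condition (b) with $N'$ in place of $N$ therefore fails with $Q$-probability at most $\delta$. Now \eqref{eq:tilt} gives $\pi(Z)\geq\delta^2(CZ)^{-\kappa}$.
\end{proof}

Perform trials at $y_1:=0$ and $y_{i+1}:=y_i-N_i$, where $N_i$ is the length of the $i$-th trial. Let $I$ be the index of the first success. We call
\[
Y:=y_I\qquad\text{and}\qquad B:=y_{I+1}-1
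\]
the \emph{top} and the \emph{bottom} of the trap. The length of the trial at $y$ is a stopping time for $\xi_{y-1},\xi_{y-2},\dots$, and its outcome is determined by $\xi_{y-1},\dots,\xi_{y-N}$. Hence the trials are i.i.d., and $(\xi_{B-j})_{j\geq0}$ is an i.i.d.\ sequence with the original law, independent of the first $I$ trials. By Wald's identity and Lemmas \ref{lem:pi} and \ref{lem:barrier}, for large $Z$,
\begin{equation}\label{eq:YB}
\EE|Y|\leq\EE|B|\leq1+\frac{\ell}{\pi(Z)}\leq CZ^\kappa,\qquad u(B,Y)\leq\frac{1}{\lambda Z}.
\end{equation}

Traps of level about $1/\lambda$ limit the supply of frogs from behind.

\begin{lemma}\label{lem:decay}
There is a constant $C_0$ such that for all small $\lambda$ and all $M\geq1$, with $G:=C_0M\lambda^{-\kappa}$,
\[
\PP\big[u(-j,0)\leq e^{1-j/G}\text{ for all }j\geq0\big]\geq1-1/M.
\]
\end{lemma}

\begin{proof}
Take $Z:=e/\lambda$. Let $B_0:=0$, and let $B_l$ be the bottom found by the search started at $B_{l-1}$. By \eqref{eq:YB} the gaps $B_{l-1}-B_l$ are i.i.d.\ with mean at most $C_0\lambda^{-\kappa}$, and $u(B_l,B_{l-1})\leq e^{-1}$. The maximal ergodic inequality gives $\PP[\sup_{l\geq1}|B_l|/l>G]\leq1/M$. Outside this event, $l:=\lfloor j/G\rfloor$ satisfies $-j\leq B_l$, and so $u(-j,0)\leq u(B_l,0)\leq e^{-l}$.
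\end{proof}

\begin{lemma}\label{lem:hold}
Fix $K\geq0$. For all large $t$ and all $A\in[1,t^{1-\kappa}]$, the top $Y$ of the trap with level $Z:=At^{1+\kappa/\gamma}$ satisfies
\[
\PP[\sigma_Y^K<t\mid Y]\leq CA^{-\gamma/2}.
\]
\end{lemma}

\begin{proof}
Let $\lambda:=1/t$, $M:=A^{\gamma/2}$ and $G:=C_0Mt^\kappa$. We have $G\leq C_0t^{(1+\kappa)/2}$, and $Y-B\leq1+\exp\sqrt{\log Z}$ by (b). Hence for large $t$, uniformly in $A$,
\[
K\lambda\leq\frac1{2G},\qquad K\lambda(Y-B)\leq1.
\]

Let $\mathcal G$ be the $\sigma$-field generated by $Y$, $B$, the pairs $(p_x,\eta_x)$ with $B<x<0$, and the trajectories of the frogs born at these sites, each stopped when it leaves the interval $[y_{i+1},y_i-1]$ of its trial. The field $(\xi_{B-j})_{j\geq0}$ is independent of $\mathcal G$. By Lemma \ref{lem:decay}, the event
\[
F:=\{u(B-j,B)\leq e^{1-j/G}\text{ for all }j\geq0\}
\]
thus satisfies $\PP[F^c\mid\mathcal G]\leq A^{-\gamma/2}$. On $F$, by \eqref{eq:uP} and \eqref{eq:YB},
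\begin{align*}
P_{B-j,\omega}\big[H_Y\leq t+K(Y-B+j)\big]&\leq e^{2+K\lambda j}\,u(B-j,B)\,u(B,Y)\\
&\leq e^3A^{-1}t^{-\kappa/\gamma}e^{-j/(2G)}=:q_j.
\end{align*}

Call a frog born at $x<Y$ \emph{fast} if it reaches $Y$ within $t+K(Y-x)$ steps. If $\sigma_Y^K<t$, then a fast frog exists. We condition on $\mathcal G$ and $\omega$ and work on $F$. By \eqref{eq:eta}, the probability that some frog born at a site $x\leq B$ is fast is at most
\[
C\sum_{j\geq0}q_j^\gamma\leq CA^{-\gamma}t^{-\kappa}G\leq CA^{-\gamma/2}.
\]
A frog born in $(B,Y)$ visits $B$ before $Y$, by (c). By the strong Markov property it is fast with probability at most $q_0$. By (b), the probability that one of these frogs is fast is at most $q_0\exp\sqrt{\log Z}$, which is below $A^{-1}$ for large $t$. Adding the three bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:traps}]
We use the level $Z=At^{1+\kappa/\gamma}$, for which $Z^\kappa=A^\kappa t^\nu$.

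(i) By \eqref{eq:Tsigma} and stationarity,
\[
\PP[T_n<t]\leq\PP[\sigma_y^0<t\text{ for all }-n<y\leq0]\leq\PP[|Y|\geq n]+\PP[\sigma^0_Y<t].
\]
The claim follows from \eqref{eq:YB} and Lemma \ref{lem:hold}.

(ii) Fix $K$, and fix $A$ so large that the bound in Lemma \ref{lem:hold} is at most $1/2$. As $\nu=1$, Lemma \ref{lem:pi} shows that $\pi:=\pi(Z)$ lies in $[c/t,1/t]$ for large $t$. Let $L\geq1$ and $m:=\lfloor t/(4\ell L)\rfloor$. Then
\begin{align*}
\PP[|Y|\leq t/L]&\geq\sum_{i=1}^m\pi\,\PP[I\geq i,\ N_1+\dots+N_{i-1}\leq t/L]\\
&\geq m\pi\,(1-m\pi-m\ell L/t)\geq m\pi/2.
\end{align*}
Hence the events $\{\sigma^K_{-j}\geq t\text{ for some }0\leq j\leq t/L\}$ have probability bounded away from $0$ for large $t\in\N$. With positive probability infinitely many of them occur.

Since the frogs are transient to the right, $\sigma_{-j}^K<\infty$ a.s.\ for each $j$. It follows that $\limsup_j\sigma^K_{-j}/j\geq L$ with positive probability. This event is shift invariant, so it has probability one. As $L$ was arbitrary, (ii) is proved.
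\end{proof}

\section{Uncovered sites in a left-transient environment}\label{sec:against}

If $\chi>0$, each frog visits only finitely many sites to the right of its birthplace. Long delays now occur at sites which can be reached only by frogs born far away. We keep the notation $\sigma^0_y=\inf_{x<y}\tau(x,y)$.

\begin{proposition}\label{prop:against}
Under the assumptions of Theorem \ref{thm:log} (ii), $\limsup_{y\to\infty}\sigma_y^0/y=\infty$ a.s.
\end{proposition}

\begin{proof}
The assumption forces $\chi>0$. Choose $a$, $b$ and $\beta\in(0,1)$ with
\[
\limsup_{s\to\infty}s\,\PP[\log\eta_0>s]<\beta b<b<a<\chi.
\]
Define $V$ by $V(0)=0$ and $V(x)-V(x-1)=\log\rho_x$, and let $g(x):=\sum_{i<x}e^{V(i)}$. This sum is a.s.\ finite, and $P_{x,\omega}[H_y<\infty]=g(x)/g(y)$ for $x<y$.

Call $y$ \emph{steep} if $g(x)/g(y)\leq e^{-a(y-x)}$ for all $x<y$. By the law of large numbers, $g(x)e^{-ax}\to0$ as $x\to-\infty$. So this function attains its maximum over $x\leq0$, and a maximizer is steep. By stationarity,
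\[
\delta:=\PP[0\text{ is steep}]>0.
\]

We first estimate a probability which depends only on $\omega$, the frog numbers and the maxima of the trajectories. We may therefore realize these maxima by independent uniform variables $W_{x,i}$, in such a way that the $i$-th frog born at $x$ hits $y>x$ if and only if $W_{x,i}\leq g(x)/g(y)$. Let $J_x$ be the largest $j\in\N_0$ such that $W_{x,i}\leq e^{-aj}$ for some $i\leq\eta_x$, with $J_x:=0$ if $\eta_x=0$. The $J_x$ are i.i.d.\ and independent of $\omega$. We have $\PP[J_0\geq1]<1$ and, for large $j$,
\[
\PP[J_0\geq j]\leq\PP[\log\eta_0>bj]+e^{(b-a)j}\leq\beta/j.
\]
Take integer-valued i.i.d.\ variables $J'_x\geq J_x$, also independent of $\omega$, with $\PP[J_0'\geq j]=\max\{\PP[J_0\geq j],\beta/j\}$ for $j\in\N$. Then
\[
w_m:=\prod_{j=1}^m\PP[J'_0<j]\quad\text{satisfies}\quad c(m+1)^{-\beta}\leq w_m\leq C(m+1)^{-\beta},\qquad m\geq0.
\]

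Let $L,n\in\N$. Call $y\in(n,2n]$ \emph{free} if $J'_x<y-x$ for all $x\in[-Ln,y)$. This has probability $w_{y+Ln}$. Given that $y$ is the smallest free site, a site $y+m\leq2n$ is free with probability $w_m$. Computing the expected number of free sites, we obtain
\[
\PP[\text{there is a free site}]\geq\frac{\sum_{n<y\leq2n}w_{y+Ln}}{\sum_{m=0}^{n-1}w_m}\geq c(L+2)^{-\beta}.
\]
The free sites are independent of $\omega$. So, given that there is one, the smallest is steep with probability $\delta$. A site $y$ which is free and steep is not hit by any frog born in $[-Ln,y)$.

We conclude that in the original model, for every $n$, with probability at least $c\delta(L+2)^{-\beta}$ some $y\in(n,2n]$ has $\sigma^0_y>Ln\geq Ly/2$. Hence $\limsup_y\sigma_y^0/y\geq L/2$ with positive probability. By ergodicity this holds a.s., for every $L$.
\end{proof}

\section{The speed of the front}\label{sec:proofs}

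We now combine the bounds of Sections \ref{sec:upper}--\ref{sec:against}. Almost sure statements about $T_n$ and $R_t$ are meant on $\{\eta_0\geq1\}$. We pass from one to the other by
\begin{equation}\label{eq:invert}
T_{R_t}\leq t<T_{R_t+1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A frog started at $0$ tends to $+\infty$, so all $T_n$, $n\in\N$, are finite. Proposition \ref{prop:delay} (i) gives $\EE[D_0^\alpha]<\infty$. Hence Lemma \ref{lem:lln} applies.

Let $\nu>1$. Then $\alpha+\alpha^2/\gamma>1$, both for $\kappa<1$ and for $\kappa\geq1$. Thus $\EE[D_0]<\infty$ and $T_n/n\to\mu\in[1,\infty)$. By \eqref{eq:invert}, part (i) holds with $v=1/\mu$.

Let $\nu\leq1$, so that $\alpha=\kappa$. By Proposition \ref{prop:delay} (i), for large $s$,
\[
\PP\Big[\sum_{y=1}^nD_y>s\Big]\leq\frac ns\,\EE[\min\{D_0,s\}]\leq ns^{-\nu}(\log s)^C.
\]
If $s=n^{1/\nu}(\log n)^{C'}$ and $C'$ is large, the right-hand side is $O((\log n)^{-2})$. In the other direction, apply Proposition \ref{prop:traps} (i) with $A=(\log n)^{4/\gamma}$ and $t=n^{1/\nu}(\log n)^{-C'}$. For large $C'$ this gives $\PP[T_n<t]=O((\log n)^{-2})$.

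Both bounds are summable along $n=2^i$. By the Borel--Cantelli lemma, \eqref{eq:increment} and the monotonicity of $T_n$, a.s.
\[
n^{1/\nu}(\log n)^{-C}\leq T_n\leq n^{1/\nu}(\log n)^{C}\qquad\text{for all large }n.
\]
Together with \eqref{eq:invert} and $R_t\leq t$, this yields the bounds on $R_t$ in (ii). For $\nu<1$ they imply $R_t/t\to0$.

It remains to show that $T_n/n\to\infty$ when $\nu=1$. We count records, as in the lemma of Pliss \cite{Pliss}. Fix $K\in\N$. Call $z\geq1$ a \emph{record} if $Kz-T_z\geq Kx-T_x$ for all $0\leq x\leq z$. The sequence $Kz-T_z$ starts at $0$ and grows by at most $K$ in each step. Hence
\begin{equation}\label{eq:records}
\text{if }T_n\leq Kn/2,\text{ then }[1,n]\text{ contains at least }n/2\text{ records.}
\end{equation}

Let $z$ be a record. Then $T_z-T_x\leq K(z-x)$ for all $x\leq z$; for negative $x$ this follows from $T_x\geq0$ and $T_z\leq Kz$. For $1\leq y\leq z$ choose $x$ as in \eqref{eq:parent}. We get
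\[
\sigma^K_y\leq T_y-T_x-K(y-x)\leq T_z-T_x-K(y-x)\leq K(z-y).
\]
Thus, for any $L\in\N$, at every record $z>L$ the event
\[
F_z:=\{\sigma^K_{z-j}\leq Kj\text{ for all }0\leq j\leq L\}
\]
occurs. By Proposition \ref{prop:traps} (ii) we can choose $L$ with $\PP[F_0]<1/4$. By the ergodic theorem, for all large $n$ there are fewer than $n/2$ records in $[1,n]$. Now \eqref{eq:records} shows that $T_n>Kn/2$ for all large $n$. Since $K$ was arbitrary, $T_n/n\to\infty$ and $R_t/t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
(i) By Proposition \ref{prop:delay} (ii), $\EE[D_0]<\infty$. If $\chi=0$, a frog started at $0$ visits all sites. If $\chi>0$, it visits all negative sites, and since all $D_y$ are finite, induction on $y$ shows that $T_y<\infty$ for every $y\geq1$. In both cases the claim follows from Lemma \ref{lem:lln} and \eqref{eq:invert}.

(ii) By \eqref{eq:Tsigma} and Proposition \ref{prop:against}, $\limsup_nT_n/n=\infty$. If some $T_n$ is infinite, then $R_t$ is bounded. Otherwise $R_{T_n}=n$ for all $n$. Either way $\liminf_tR_t/t=0$.
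\end{proof}

\begin{remark}
The proof of Theorem \ref{thm:main} (i) uses only $\PP[\rho_0=1]<1$, the lower bound in \eqref{eq:eta}, and the existence of $\alpha\in(0,1]$ with $\EE[\rho_0^\alpha]\leq1$ and $\alpha+\alpha^2/\gamma>1$. It therefore also covers environments with $\rho_0\leq1$. It further shows that the speed is positive for every $\kappa>0$ if the tail of $\eta_0$ decays more slowly than every power.
\end{remark}

\begin{remark}
We do not prove a limit law for $R_t/t^\nu$. Theorem \ref{thm:log} makes no statement when $s\,\PP[\log\eta_0>s]\to\chi$.
\end{remark}

We close with a family of environments in which all regimes can be seen explicitly.

\begin{example}
Let $p_0$ have the Beta distribution with parameters $a,b>0$.
\begin{itemize}
\item[(i)] Let there be one frog per site. If $(\sqrt5-1)/2<a-b\leq1$, every frog has speed zero, but the front has positive speed. If $a-b=1/2$, a single frog moves on the scale $t^{1/2}$ and the front on the scale $t^{3/4}$, up to logarithmic factors.
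\item[(ii)] Let $a>b$ and $\PP[\eta_0\geq n]=n^{-\gamma}$ for $n\in\N$, where $0<\gamma<1$. The front has positive speed if and only if $a-b>\big(\sqrt{\gamma^2+4\gamma}-\gamma\big)/2$.
\item[(iii)] Let $a\leq b$ and $\eta_0=\lfloor e^{\vartheta/U}\rfloor$, where $U$ is uniform on $(0,1)$ and $\vartheta>0$. Write $\Psi=\Gamma'/\Gamma$. The front has positive speed if $\vartheta>\Psi(b)-\Psi(a)$, and $\liminf_tR_t/t=0$ if $\vartheta<\Psi(b)-\Psi(a)$.
\end{itemize}
\end{example}

\begin{proof}
For $-b<k<a$,
\[
\EE[\rho_0^k]=\frac{\Gamma(a-k)\Gamma(b+k)}{\Gamma(a)\Gamma(b)}.
\]
If $a>b$, then A.1 holds with $\kappa=a-b$, so (i) and (ii) follow from Theorem RWRE and Theorem \ref{thm:main}. Differentiating at $k=0$ gives $\chi=\Psi(b)-\Psi(a)$. In case (iii) we have $s\,\PP[\log\eta_0>s]\to\vartheta$, and Theorem \ref{thm:log} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMP} O.~S.~M. Alves, F.~P. Machado and S.~Yu. Popov, \emph{The shape theorem for the frog model}, Ann. Appl. Probab. \textbf{12} (2002), 533--546.

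\bibitem{AMPR} O.~S.~M. Alves, F.~P. Machado, S.~Yu. Popov and K.~Ravishankar, \emph{The shape theorem for the frog model with random initial configuration}, Markov Process. Related Fields \textbf{7} (2001), 525--539.

\bibitem{Bauernschubert} E.~Bauernschubert, \emph{Perturbing transient random walk in a random environment with cookies of maximal strength}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{49} (2013), 638--653.

\bibitem{BR} J.~B\'erard and A.~F. Ram\'irez, \emph{Large deviations of the front in a one-dimensional model of $X+Y\to2X$}, Ann. Probab. \textbf{38} (2010), 955--1018.

\bibitem{BK} V.~Bezborodov and T.~Krueger, \emph{Linear and superlinear spread for continuous-time frog model}, arXiv:2008.10585.

\bibitem{CKN} V.~H. Can, N.~Kubota and S.~Nakajima, \emph{Upper tail large deviation for the one-dimensional frog model}, arXiv:2312.02745.

\bibitem{CGZ} F.~Comets, N.~Gantert and O.~Zeitouni, \emph{Quenched, annealed and functional large deviations for one-dimensional random walk in random environment}, Probab. Theory Related Fields \textbf{118} (2000), 65--114.

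\bibitem{CQR} F.~Comets, J.~Quastel and A.~F. Ram\'irez, \emph{Fluctuations of the front in a one dimensional model of $X+Y\to2X$}, Trans. Amer. Math. Soc. \textbf{361} (2009), 6165--6189.

\bibitem{ESZ} N.~Enriquez, C.~Sabot and O.~Zindy, \emph{Limit laws for transient random walks in random environment on $\Z$}, Ann. Inst. Fourier \textbf{59} (2009), 2469--2508.

\bibitem{Feller} W.~Feller, \emph{An introduction to probability theory and its applications}, Vol.~II, 2nd ed., Wiley, New York, 1971.

\bibitem{FFS} P.~J. Fitzsimmons, B.~Fristedt and L.~A. Shepp, \emph{The set of real numbers left uncovered by random covering intervals}, Z. Wahrsch. Verw. Gebiete \textbf{70} (1985), 175--189.

\bibitem{GS} N.~Gantert and P.~Schmidt, \emph{Recurrence for the frog model with drift on $\Z$}, Markov Process. Related Fields \textbf{15} (2009), 51--58.

\bibitem{GrS} P.~Gracar and A.~Stauffer, \emph{Random walks in random conductances: decoupling and spread of infection}, Stochastic Process. Appl. \textbf{129} (2019), 3547--3569.

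\bibitem{GdH} A.~Greven and F.~den Hollander, \emph{Large deviations for a random walk in random environment}, Ann. Probab. \textbf{22} (1994), 1381--1428.

\bibitem{HW} T.~H\"ofelsauer and F.~Weidner, \emph{The speed of frogs with drift on $\Z$}, arXiv:1505.05006.

\bibitem{Iglehart} D.~L. Iglehart, \emph{Extreme values in the GI/G/1 queue}, Ann. Math. Statist. \textbf{43} (1972), 627--635.

\bibitem{Kellerer} H.~G. Kellerer, \emph{Ergodic behaviour of affine recursions I: criteria for recurrence and transience}, technical report, Universit\"at M\"unchen, 1992.

\bibitem{KKS} H.~Kesten, M.~V. Kozlov and F.~Spitzer, \emph{A limit law for random walk in a random environment}, Compositio Math. \textbf{30} (1975), 145--168.

\bibitem{Kingman} J.~F.~C. Kingman, \emph{The ergodic theory of subadditive stochastic processes}, J. Roy. Statist. Soc. Ser. B \textbf{30} (1968), 499--510.

\bibitem{KZ} E.~Kosygina and M.~P.~W. Zerner, \emph{A zero-one law for recurrence and transience of frog processes}, Probab. Theory Related Fields \textbf{168} (2017), 317--346.

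\bibitem{Pliss} V.~A. Pliss, \emph{On a conjecture of Smale}, Differ. Uravn. \textbf{8} (1972), 268--282.

\bibitem{Popov} S.~Yu. Popov, \emph{Frogs in random environment}, J. Statist. Phys. \textbf{102} (2001), 191--201.

\bibitem{Solomon} F.~Solomon, \emph{Random walks in a random environment}, Ann. Probab. \textbf{3} (1975), 1--31.

\bibitem{TW} A.~Telcs and N.~C. Wormald, \emph{Branching and tree indexed random walks on fractals}, J. Appl. Probab. \textbf{36} (1999), 999--1011.

\end{thebibliography}

\end{document}
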